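\documentclass[reqno,11pt]{amsart}
\usepackage[text={6in,8.5in},centering,letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{slashed}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Dir}{\slashed{D}}
\newcommand{\Coul}{\mathit{Coul}}
\newcommand{\SW}{\mathit{SW}}
\newcommand{\SWF}{\mathit{SWF}}
\newcommand{\CC}{\mathit{CC}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Int}{Int}

\begin{document}

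\title{The relative Bauer-Furuta invariants via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Manolescu and Khandhawit that a spin$^c$ 4-manifold whose boundary has $b_1=0$ carries a relative Bauer-Furuta invariant. The approximated Seiberg-Witten equations are estimated directly, by the maximum principle and interpolation. The proof uses neither the Chern-Simons-Dirac functional nor any compactness theorem for solutions.
\end{abstract}

\maketitle
\pagestyle{plain}

\section{Introduction}

Finite dimensional approximation entered Seiberg-Witten theory with Furuta's proof of the $10/8$-theorem \cite{Fur}, and Bauer and Furuta turned it into an invariant of closed 4-manifolds \cite{BF}. The analysis in the closed case is brief. The Weitzenb\"ock formula bounds the spinor pointwise, and linear elliptic theory bounds everything else.

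Let $X$ be a compact, connected, oriented spin$^c$ 4-manifold with nonempty, possibly disconnected, boundary $Y$, and suppose that $b_1(Y)=0$. Manolescu \cite{Man} defined a Floer spectrum $\SWF(Y)$ as a desuspended Conley index, together with a relative invariant of $X$ with values in it. The construction of the relative invariant was corrected and completed by Khandhawit \cite{Kh}, who introduced the double Coulomb slice for this purpose (see also \cite{Err}).

The proof in \cite{Kh} is longer than in the closed case because it goes through exact solutions. One shows that approximated solutions on $X$ and approximated half-trajectories on $Y$ converge strongly, and glues the limits to a solution on $X\cup([0,\infty)\times Y)$. One then bounds its energy and applies the compactness theorem for broken trajectories from \cite{KM}. Finally, one constructs an index pair adapted to $X$ and shows that the choice of this pair is irrelevant. The later treatments known to us, such as \cite{KLS2,KT,SS}, also proceed through convergence to exact solutions and adapted index pairs.

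Our purpose is to show that the argument of the closed case suffices. We apply the maximum principle to the approximated solutions themselves. They are not smooth across $Y$, but the Dirac equation forces the two normal derivatives of $|\Phi|^2$ there to be almost equal, and a barrier with a corner absorbs the difference. Since $b_1(Y)=0$, the 1-form is controlled by the spinor through a linear estimate. This yields a new proof of \cite[Theorem~1]{Kh}.

\begin{theorem}\label{thm main}
If $b_1(Y)=0$, then the Seiberg-Witten map and the restriction to the boundary, on the double Coulomb slice, determine an $S^1$-equivariant stable homotopy class
\begin{equation}\label{eq main}
\SWF(X):\Sigma^{-b^+(X)}Th_{Dir}(X)\to\SWF(Y),
\end{equation}
where $Th_{Dir}(X)$ is the Thom spectrum of the family of Dirac operators over the Picard torus of $X$. The class does not depend on the metric, the reference connection or the finite dimensional approximation. If also $b_1(X)=0$, it takes the form
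\begin{equation}\label{eq main0}
\SWF(X):\mathbf{S}^{-b^+(X)\R+\frac{c_1^2-\sigma(X)}{8}\C}\to\SWF(Y),\qquad c_1=c_1(\det S^+).
\end{equation}
\end{theorem}

The exponent in \eqref{eq main0} is printed in \cite{Kh} without the term $c_1^2$, which vanishes for spin structures; the normalization in the proof there gives the exponent above. As usual, we orient $H^+(X)$ to identify it with $\R^{b^+(X)}$. If $Y$ is disconnected and $b_1(X)>0$, descending to the Picard torus requires a choice of paths between the boundary components, which we make as in \cite{KLS2}. We work with the unperturbed equations, which are those of the theorem. The abstract perturbations used in \cite{Kh} with a view to $b_1(Y)>0$ are not needed, and our method covers neither them nor that case.

Sections~\ref{sec prelim} and~\ref{sec linear} contain the gauge fixing and the linear theory. The index is found from the kernel and cokernel, with no index formula. Section~\ref{sec main} contains the a priori estimate and the proof of the theorem. In Appendix~\ref{app}, we characterize the map to the Conley index by two properties, which makes adapted index pairs unnecessary and gives all the invariance statements we need.

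Several ingredients are borrowed. The slice and the approximated map are those of \cite{Kh,Man}, where variation of constants is also used to control the negative modes at the boundary. The pointwise bound on exact solutions goes back to Kronheimer and Mrowka \cite{KM94}; see \cite{Fr} for compactness theory on manifolds with cylindrical ends. Combining that bound with bootstrapping for inexact solutions is the method of \cite[\S3]{BF}. The appendix rests on Salamon's flow maps \cite{Sal}, and related uses of them appear in \cite{KLS2,Mor}. What we believe to be new is the direct estimate for approximated $X$-trajectories, and the use of the characterization in the appendix to construct the invariant.

\section{Preliminaries: The slice over the Picard torus}\label{sec prelim}

Let $Y_1,\dots,Y_l$ be the components of $Y$. Choose a metric on $X$ which is a product on a collar $(-1,0]\times Y$, and a spin$^c$ connection $A_0$ which on the collar is pulled back from a connection $B_0$ on $Y$. The spinor bundles are $S^\pm$ on $X$ and $S_Y$ on $Y$, with the conventions of \cite{KM}. We write $\|\cdot\|_s$ for the $L^2_s$ norm and fix a real number $k>3$.

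\begin{definition}[\cite{Kh}]
The space $\Omega^1_{\CC}$ consists of the 1-forms $a$ on $X$ such that $d^*a=0$, $d^*(a|_Y)=0$ and $\int_{Y_j}*a=0$ for all $j$.
\end{definition}

The following is \cite[Proposition~1]{Kh}. We include a condensed form of its proof.

\begin{lemma}\label{lem slice}
We have $\Omega^1(X)=\Omega^1_{\CC}\oplus d\Omega^0(X)$, both for smooth forms and for $L^2_{m+1}$ forms with $m\ge0$.
\end{lemma}

\begin{proof}
Let $K$ be the $l$-dimensional space of harmonic functions on $X$ which are locally constant on $Y$. For $a$ coclosed and $\xi\in K$, Green's formula reads $\langle d\xi,a\rangle=\sum_j\xi|_{Y_j}\int_{Y_j}*a$. So the third condition says that $a\perp dK$. Given any $a$, let $d\zeta$ be the exact part of $a|_Y$ and solve the Dirichlet problem $\Delta\xi=d^*a$, $\xi|_Y=\zeta$. Then $a-d\xi$ satisfies the first two conditions, and we achieve the third by subtracting its projection to $dK$. Finally, if $d\xi\in\Omega^1_{\CC}$, then $\xi\in K$ and $d\xi\perp dK$, so $d\xi=0$.
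\end{proof}

By the lemma, the closed forms in $i\Omega^1_{\CC}$ make up a space $\cH\cong H^1(X;i\R)$ of smooth forms. Each $h\in\cH$ restricts to a harmonic 1-form on $Y$, so $h|_Y=0$. Let $\cH^\perp$ be the $L^2$ complement of $\cH$ in $i\Omega^1_{\CC}$. The gauge transformations preserving the slice form a group $S^1\times\Lambda$, where
\[
\Lambda=\{u:X\to S^1\mid u^{-1}du\in\cH,\ u|_{Y_1}=1\}\cong H^1(X;\mathbb{Z}).
\]
An element $u$ acts by $h\mapsto h-u^{-1}du$ on $\cH$ and by multiplication on spinors. Over the Picard torus $\Pic=\cH/\Lambda$ we get two Hilbert bundles
\[
\cU=\cH\times_\Lambda L^2_{k+1}\big(\cH^\perp\oplus\Gamma(S^+)\big),\qquad
\cH\times_\Lambda L^2_k\big(i\Omega^2_+(X)\oplus\Gamma(S^-)\big).
\]
We give the first an invariant fiber metric. By Kuiper's theorem \cite{Kui}, the spinor part of the second has a complex linear trivialization, unique up to homotopy. We use it to write the second bundle as $\Pic\times\cV$. In estimates, a point $x\in\cU$ is represented by $(h,a,\phi)$ with $h$ in a fixed compact fundamental domain. There the fiber norms are uniformly equivalent to the Sobolev norms.

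Let $\Coul(Y)$ be the $L^2_{k+1/2}$ completion of $i\ker d^*\oplus\Gamma(S_Y)$. Choose paths $\gamma_j$ from $Y_1$ to $Y_j$, with $\gamma_1$ constant, and let $\chi_h$ be the function on $Y$ equal to $\exp\int_{\gamma_j}h$ on $Y_j$. Since $\chi_{h-u^{-1}du}\,u|_Y=\chi_h$ for $u\in\Lambda$, restriction defines a fiberwise linear map
\[
r:\cU\to\Coul(Y),\qquad r(h,a,\phi)=(a|_Y,\chi_h\phi|_Y).
\]
If $Y$ is connected or $b_1(X)=0$, then $\chi_h=1$.

\section{The Seiberg-Witten map and its linear part}\label{sec linear}

Evaluating the Seiberg-Witten equations at $(A_0+h+a,\phi)$ gives an $S^1$-equivariant map $\SW=\hat D+\hat Q:\cU\to\cV$, where
\[
\hat Dx=(d^+a,\ \Dir^+_{A_0+h}\phi),\qquad
\hat Q(x)=\big(\tfrac12F^+_{A_0^t}-\rho^{-1}(\phi\phi^*)_0,\ \rho(a)\phi\big).
\]
On $\Coul(Y)$ we have the self-adjoint operator $D=(*d,\Dir_{B_0})$. It has discrete spectrum, and we define the Sobolev norms there by powers of $1+|D|$. Let $\Pi^-$ be the projection onto the span $H^-$ of its eigenvectors with eigenvalue $\le0$. Note that $*d$ has no kernel on $\ker d^*$, because $b_1(Y)=0$.

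We quote two standard facts from linear theory.

\begin{enumerate}[(L1)]
\item Let $\mathcal{D}$ be a first order elliptic operator on $X$, equal to $\partial_t+\mathcal{L}$ on the collar with $\mathcal{L}$ self-adjoint and elliptic. Pair $\mathcal{D}$ with the projection of the boundary value to the nonpositive eigenspaces of $\mathcal{L}$. For $m\ge0$, this is a Fredholm operator from $L^2_{m+1}$ to the sum of $L^2_m$ and the $L^2_{m+1/2}$ closure of those eigenspaces. Its kernel is smooth, and the functionals annihilating its range are $L^2$ pairings with smooth sections. See \cite[\S3]{APS} and \cite[\S17.1]{KM}; non-integral $m$ follow by interpolation.
\item The space $H^+(X)$ of closed self-dual $L^2$ forms on $X^*=X\cup([0,\infty)\times Y)$ has dimension $b^+(X)$ \cite[Proposition~4.9]{APS}.
\end{enumerate}

\begin{proposition}\label{prop linear}
For every $m\ge0$, the operator $\ell=(\hat D,\Pi^-r)$ is fiberwise Fredholm from $L^2_{m+1}$ to $L^2_m\oplus(H^-)_{m+1/2}$. Its 1-form part is injective, with cokernel $H^+(X)$. In particular,
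\begin{equation}\label{eq elliptic}
\begin{aligned}
\|a\|_{m+1}&\le C\big(\|d^+a\|_m+\|\Pi^-(a|_Y)\|_{m+1/2}\big),\\
\|\phi\|_{m+1}&\le C\big(\|\Dir^+_{A_0+h}\phi\|_m+\|\Pi^-(\phi|_Y)\|_{m+1/2}+\|\phi\|_0\big).
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
The spinor part is covered by (L1), since $\rho(h)$ is a compact perturbation and $\chi_h$ commutes with $\Pi^-$. For the 1-form part, we drop the factor $i$ and put $b=a|_Y$. By Stokes' theorem,
\[
\|d^+a\|_0^2-\|d^-a\|_0^2=\int_X da\wedge da=\langle b,*db\rangle .
\]
If $d^+a=0$ and $\Pi^-b=0$, the left side is $\le0$ and the right side is $\ge0$. Then $da=0$, which forces $a=0$ on $\cH^\perp$.

Now let $(d^+a,\Pi^-b)$ be defined for all 1-forms $a$, with $\Pi^-$ extended by zero on exact forms. This operator kills exact forms, so its range is unchanged, by Lemma~\ref{lem slice}. It is a component of the operator in (L1) for $\mathcal{D}=d^+\oplus d^*$, because the corresponding operator $\mathcal{L}(b,c)=(*db-dc,-d^*b)$ restricts to $*d$ on coclosed 1-forms. Hence its range has finite codimension, and the annihilator of the range consists of the smooth pairs $(\omega,\eta)$, with $\omega$ self-dual and $\eta\in H^-$, such that
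\[
0=\int_Xda\wedge\omega+\langle b,\eta\rangle=\int_Xa\wedge d\omega+\int_Yb\wedge(\omega|_Y+*\eta)\quad\text{for all }a.
\]
Thus the cokernel is the space of closed self-dual forms $\omega$ with $*(\omega|_Y)\in H^-$. On a cylinder, the self-dual form $dt\wedge\eta(t)+*\eta(t)$ is closed exactly when $d^*\eta=0$ and $\dot\eta=*d\eta$. So the condition $*(\omega|_Y)\in H^-$ says that $\omega$ extends to a closed self-dual $L^2$ form on $X^*$, and (L2) applies.
\end{proof}

Let $\Ind\Dir$ be the index bundle over $\Pic$ of the spinor part of $\ell$, and put
\[
n=\operatorname{rank}_\C\Ind\Dir-\frac{c_1^2-\sigma(X)}{8}\in\mathbb{Q}.
\]
This is the correction term of \cite{Man}, which depends only on the data on $Y$. In the stable category of \cite{Man}, formal desuspension by $n\C$ is allowed, and $Th_{Dir}(X)$ means the Thom spectrum of $\Ind\Dir$ desuspended by $n\C$.

\section{Finite dimensional approximation}\label{sec main}

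The Seiberg-Witten flow on $\Coul(Y)$ is $\dot y+Dy+Q(y)=0$, where for $y=(b,\psi)$
\[
Q(y)=\big(\tfrac12*F_{B_0^t}+\rho^{-1}(\psi\psi^*)_0-d\xi,\ \rho(b)\psi+\xi\psi\big).
\]
Here $d\xi$ is the exact part of $\rho^{-1}(\psi\psi^*)_0$, and the imaginary function $\xi$ has mean zero on each $Y_j$. For any path $y(t)$, the expression $\dot y+Dy+Q(y)$ is the four-dimensional Seiberg-Witten map evaluated at
\begin{equation}\label{eq cylinder}
(A,\Phi)=(B_0+b+\xi\,dt,\ \psi),
\end{equation}
under the usual identification of bundles on a cylinder \cite[\S4.3]{KM}.

An \emph{approximation} is a pair $(V,W)$, where $V\subset\cV$ is a finite dimensional $S^1$-invariant subspace and $W\subset\Coul(Y)$ is the sum of the eigenspaces of $D$ for a bounded interval containing $0$. We write $\pi_V,\pi_W$ for the orthogonal projections and put $W^-=W\cap H^-$.

We recall the definition of the Floer spectrum (\cite{Man}; see \cite{KLS1} for general $B_0$). For $R$ large and then $W$ large, the ball $B(R,W)$ is an isolating neighborhood for the flow $\dot w+Dw+\pi_WQ(w)=0$ on $W$. We will reprove this along the way. If $S_W$ is its maximal invariant set and $\cI(S_W)$ is the Conley index, then
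\[
\SWF(Y)=\Sigma^{-n\C}\,\Sigma^{-W^-}\cI(S_W).
\]
The spectra obtained from different choices are identified by continuation. To have complete flows, we tacitly cut off $Q$ outside a ball much larger than those under consideration.

\subsection{Approximated $X$-trajectories}

A \emph{truncation} $(\hat Q_*,Q_*)$ is a convex combination of pairs $(\pi_V\hat Q,\ \pi_WQ\pi_W)$. We say that a statement holds for \emph{fine} truncations if it holds whenever all the $(V,W)$ involved contain some fixed approximation.

\begin{definition}
An \emph{approximated $X$-trajectory} is a pair $z=(x,y)$ of a point $x\in\cU$ and a bounded continuous path $y:[0,\infty)\to\Coul(Y)$ such that
\[
\hat Dx+\hat Q_*(x)=0,\qquad \dot y+Dy+Q_*(y)=0,\qquad y(0)=r(x).
\]
For $0\le m\le k$, we put $[z]_m=\|x\|_{m+1}+\sup_t\|y(t)\|_{m+1/2}$.
\end{definition}

The following estimate replaces both the compactness theorem and the convergence argument.

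\begin{proposition}\label{prop apriori}
There is a constant $R_0$ with the following property. For every $R$ and for fine truncations (depending on $R$), every approximated $X$-trajectory with $[z]_k\le R$ satisfies $[z]_k\le R_0$. The same holds for solutions $y:\R\to\Coul(Y)$ of the second equation, with $x$ omitted.
\end{proposition}

Locally constant gauge transformations of $Y$ are isometries commuting with $D$, $Q$ and $Q_*$. In proving the proposition, we may therefore replace $y$ by $\chi_h^{-1}y$ and assume that $y(0)=(a|_Y,\phi|_Y)$. We fix $R$ and write $o(1)$ for quantities which tend to zero as the truncation becomes finer, uniformly over all $z$ with $[z]_k\le R$. Constants denoted by $C$ do not depend on $R$ or on the truncation.

First, $z$ almost solves the true equations. The errors $\hat e=(\hat Q-\hat Q_*)(x)=\SW(x)$ and $e=(Q-Q_*)(y)=\dot y+Dy+Q(y)$ satisfy
\begin{equation}\label{eq error}
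\|\hat e\|_k+\sup_t\big(\|e\|_k+\|\dot e\|_{k-1}\big)=o(1).
\end{equation}
Indeed, $\hat Q(x)$ is bounded in $L^2_{k+1}$, so it lies in a compact subset of $\cV$, on which $\pi_V\to1$ uniformly. On $Y$, the map $Q$ is a finite sum of bounded multilinear maps on $L^2_s$ for each $s>3/2$. Moreover, $y$ is bounded in $L^2_{k+1/2}$, the equation bounds $\dot y$ in $L^2_{k-1/2}$, and $1-\pi_W$ tends to zero in norm as an operator $L^2_s\to L^2_{s-1/2}$. This proves \eqref{eq error}.

Since $k>3$, the errors are $o(1)$ in $C^1(X)$ and in $C^1([0,\infty)\times Y)$. Likewise $x$ is $C^2$ on $X$, and $y$ is $C^2$ on $[0,\infty)\times Y$, as one sees by differentiating its equation once.

\subsection{The a priori estimate}

\begin{lemma}\label{lem max}
For fine truncations, $|\phi|\le C$ and $|\psi|\le C$ pointwise.
\end{lemma}

\begin{proof}
Define $(A,\Phi)$ to be $(A_0+h+a,\phi)$ on $X$ and \eqref{eq cylinder} on $[0,\infty)\times Y$. The function $u=|\Phi|^2$ is bounded and continuous on $X^*$, and is $C^2$ on each of the two pieces. On each piece we have the Weitzenb\"ock formula
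\[
\Dir_A^-\Dir_A^+\Phi=\nabla_A^*\nabla_A\Phi+\tfrac12\rho(F^+_{A^t})\Phi+\tfrac14\mathrm{s}\,\Phi,
\]
where $\mathrm{s}$ is the scalar curvature. By \eqref{eq error}, the left side is $o(1)$ and $\frac12\rho(F^+_{A^t})=(\Phi\Phi^*)_0+o(1)$. Since $\Delta u\le2\operatorname{Re}\langle\nabla_A^*\nabla_A\Phi,\Phi\rangle$ for $\Delta=d^*d$, we get
\begin{equation}\label{eq weitz}
\Delta u+u^2+\tfrac12\mathrm{s}\,u\le o(1).
\end{equation}
On either side of $\{0\}\times Y$, the Dirac equation reads $\nabla_{A,\partial_t}\Phi=-\Dir_{B_0+b(0)}\psi(0)+o(1)$. Hence the one-sided derivatives of $u$ along $\{0\}\times Y$ satisfy
\begin{equation}\label{eq jump}
\partial_t^+u-\partial_t^-u=o(1).
\end{equation}
Take the truncation so fine that the $o(1)$ terms in \eqref{eq weitz} and \eqref{eq jump} are smaller than $\frac12$ in absolute value. For $0<\delta<\frac12$, define
\[
\beta=0\ \text{ on }X,\qquad\beta=1-e^{-t}-\delta t\ \text{ on }[0,\infty)\times Y.
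\]
Then $-\delta t\le\beta\le1$ on the cylinder, and $\Delta\beta\le1$ on both pieces. As $\beta\to-\infty$ along the end, $u+\beta$ attains its maximum at some point $p$. This point is not on $\{0\}\times Y$, since there we would have $\partial_t^-u\ge0\ge\partial_t^+u+1-\delta$, contrary to \eqref{eq jump}. So $\Delta u\ge-\Delta\beta\ge-1$ at $p$, and \eqref{eq weitz} gives $u(p)\le C$. It follows that $u+\beta\le C+1$ everywhere. Now let $\delta\to0$.

For solutions on $\R\times Y$ there is no junction, and we use $\beta=-\delta\sqrt{1+t^2}$.
\end{proof}

Next, we extend \eqref{eq elliptic} over the cylinder.

\begin{lemma}\label{lem linear}
For $0\le m\le k$, we have
\begin{align*}
[(a,b)]_m&\le C\big(\|d^+a\|_m+\sup_t\|\dot b+*db\|_{m-1/4}\big),\\
[(\phi,\psi)]_m&\le C\big(\|\Dir^+_{A_0+h}\phi\|_m+\sup_t\|\dot\psi+\Dir_{B_0}\psi\|_{m-1/4}+\|\phi\|_0+\sup_t\|\psi\|_0\big).
\end{align*}
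\end{lemma}

\begin{proof}
Choose $c>0$ so that $*d$ has no eigenvalue in $[-c,c]$ on $\ker d^*$. Split $y=y^-+y^0+y^+$ according to whether the eigenvalues of $D$ lie below, in or above $[-c,c]$, and split $g=\dot y+Dy$ in the same way. Then $y^0$ is a spinor, and each of its Sobolev norms is at most $C\|\psi\|_0$. Since $y$ is bounded,
\[
y^-(t)=-\int_t^\infty e^{(\tau-t)D}g^-(\tau)\,d\tau,\qquad
y^+(t)=e^{-tD}y^+(0)+\int_0^te^{(\tau-t)D}g^+(\tau)\,d\tau .
\]
On the eigenspaces where $|D|>c$, the operator $e^{-\tau|D|}:L^2_{m-1/4}\to L^2_{m+1/2}$ has norm at most $C\tau^{-3/4}e^{-c\tau/2}$, which is integrable on $(0,\infty)$. So both integrals are bounded in $L^2_{m+1/2}$ by $C\sup_t\|g\|_{m-1/4}$. This bounds $y^-$, then $x$ by \eqref{eq elliptic}, then $y^+(0)$ by the trace theorem, and finally $y^+$. The argument applies to forms and spinors separately. For solutions on $\R$, one has $y^+(t)=\int_{-\infty}^te^{(\tau-t)D}g^+d\tau$ instead.
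\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop apriori}]
Take the truncation so fine that Lemma~\ref{lem max} holds and the errors in \eqref{eq error} are at most $1$. Put $\alpha_m=[(a,b)]_m$ and $\theta_m=1+[(\phi,\psi)]_m$. We insert $\hat Dx=\hat e-\hat Q(x)$ and $\dot y+Dy=e-Q(y)$ into Lemma~\ref{lem linear}, and use the product inequality
\[
\|fg\|_s\le C\big(\|f\|_{L^\infty}\|g\|_s+\|f\|_s\|g\|_{L^\infty}\big),\qquad s\ge0.
\]
This is \cite[Lemma~A.8]{Tao}, transferred to $X$ and $Y$ by local charts and extension.

Since the spinors are bounded, the case $m=0$ gives first $\alpha_0+\sup_t\|\xi\|_1\le C$ and then
\[
\theta_0\le C.
\]
The 1-form equations and $d\xi$ involve only quadratic terms in the bounded spinors. So for $\frac34\le m\le k$,
\begin{equation}\label{eq forms}
\alpha_m+\sup_t\|\xi\|_{m+3/4}\le C\big(1+\|\phi\|_m+\sup_t\|\psi\|_{m-1/4}\big)\le C\theta_{m-3/4}.
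\end{equation}
For $m=\frac54$, this bounds $a$ in $L^2_{9/4}(X)$, and $b$ and $\xi$ in $L^2_{7/4}(Y)$. By Sobolev embedding, $|a|,|b|,|\xi|\le C\theta_{1/2}$ pointwise. Using this and \eqref{eq forms} with $m=k$, we obtain
\[
\theta_k\le C\big(1+\|\rho(a)\phi\|_k+\sup_t\|\rho(b)\psi+\xi\psi\|_{k-1/4}\big)\le C\,\theta_{1/2}\,\theta_{k-3/4}.
\]
By interpolation, $\theta_m\le C\theta_0^{1-m/k}\theta_k^{m/k}\le C\theta_k^{m/k}$. Therefore
\[
\theta_k\le C\,\theta_k^{\,1-\frac1{4k}}.
\]
As $\theta_k$ is finite, it is bounded by a constant independent of $R$. So is $\alpha_k$, by \eqref{eq forms}.
\end{proof}

\begin{rem}
These estimates are uniform under small changes of the metric and of $A_0$. The only discontinuous object is $\Pi^-$. But Lemma~\ref{lem linear} needs \eqref{eq elliptic} only with $\Pi^-$ replaced by the projection to the eigenvalues $\le c$, and this projection varies continuously if $c$ is not an eigenvalue.
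\end{rem}

\subsection{The main results}

By Proposition~\ref{prop linear} and the compactness of $\Pic$, for every large approximation the space $V\oplus W^-$ is transverse to $\ell$ in all fibers. Then $U=\ell^{-1}(V\oplus W^-)$ is a vector bundle over $\Pic$, and as virtual bundles
\begin{equation}\label{eq index}
U-V-W^-=\Ind\Dir-H^+(X).
\end{equation}
The approximated Seiberg-Witten map with boundary term is
\begin{equation}\label{eq f}
f=(\hat D+\hat Q_*,\ \pi_Wr):U\to V\oplus W,
\end{equation}
with $(\hat Q_*,Q_*)=(\pi_V\hat Q,\pi_WQ\pi_W)$. For later use, we allow any truncation built from approximations contained in $(V,W)$. We give $V\oplus W$ the flow
\[
\dot v=v,\qquad\dot w=-Dw-Q_*(w).
\]
Enlarge $R_0$ to account for the equivalence between the fiber norm of $\cU$ and the Sobolev norm. Fix $R>R_0$, put $N=B(1,V)\times B(R,W)$, and let
\[
Z=\{x\in U\mid\|x\|<R\text{ and the forward orbit of }f(x)\text{ stays in }N\}.
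\]

\begin{proposition}\label{prop trapped}
For fine truncations, $N$ is an isolating neighborhood, and its maximal invariant set $S$ lies in $\{0\}\times B(R_0,W)$. The set $Z$ lies in the disk bundle of radius $R_0$, and the forward orbits from $f(Z)$ stay in $\{0\}\times B(R_0,W)$. In particular, $Z$ is compact and is trapped in the sense of Definition~\ref{def trapped}.
\end{proposition}

\begin{proof}
A forward orbit which stays in $N$ has $v=0$. The first claim is then the last statement of Proposition~\ref{prop apriori}. Let $x\in Z$ and let $(0,w(t))$ be the orbit of $f(x)$. Since $\Pi^-r(x)\in W$, the vector $(1-\pi_W)r(x)$ involves only positive eigenvalues, so we may put
\begin{equation}\label{eq tail}
y(t)=w(t)+e^{-tD}(1-\pi_W)r(x).
\end{equation}
Then $y(0)=r(x)$ and $Q_*(y)=Q_*(w)$. Thus $z=(x,y)$ is an approximated $X$-trajectory with $[z]_k\le CR$, and Proposition~\ref{prop apriori} gives $\|x\|\le R_0$ and $\|w(t)\|\le\|y(t)\|\le R_0$. It follows that $Z$ is closed in the disk bundle of radius $R_0$.
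\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm main}]
For a large approximation, Propositions~\ref{prop trapped} and~\ref{prop conley} give an equivariant homotopy class, independent of index pairs,
\begin{equation}\label{eq class}
[f,Z]:U^+\to\cI(S)=S^V\wedge\cI(S_W).
\end{equation}
Here $U^+$ is the Thom space of $U$. Desuspending by $V\oplus W^-\oplus n\C$ and using \eqref{eq index}, we obtain \eqref{eq main}. If $b_1(X)=0$, then $\Pic$ is a point and the definition of $n$ gives \eqref{eq main0}. It remains to compare choices.

\emph{The radius.} By Proposition~\ref{prop trapped}, two radii give the same sets $S$ and $Z$ for all large approximations. Hence they give the same class.

\emph{The approximation.} It suffices to compare $(V,W)\subset(V',W')$. On $U'$ and $V'\oplus W'$, move the truncation linearly from that of $(V',W')$ to that of $(V,W)$. Proposition~\ref{prop trapped} holds throughout, so by Proposition~\ref{prop conley}(ii) the class is carried along by continuation. This is the continuation which identifies the two models of $\SWF(Y)$. At the end of the deformation, we have
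\[
V'\oplus W'=(V\oplus W)\oplus E^u\oplus E^s,\qquad E^u=(V'\ominus V)\oplus(W'^-\ominus W^-),
\]
and the flow is the product of the flow on $V\oplus W$, a linear expansion of $E^u$ and a linear contraction of $E^s$. The $E^u$-component of the map is that of $\ell$, which is fiberwise onto with kernel $U$. We may thus identify $U'=U\oplus E^u$ so that the map becomes
\[
(x,v)\mapsto\big(\tilde f(x,v),\ v,\ g(x,v)\big),\qquad\tilde f(x,0)=f(x).
\]
Its trapped set is $Z\times\{0\}$. Indeed, a bounded forward orbit requires $v=0$, and for $x\in Z$ the orbit is $(0,\pi_{W'}y)$ with $y$ as in \eqref{eq tail}. The same set is trapped for all the maps $(\tilde f(x,sv),\,v,\,s\,g(x,v))$, $0\le s\le1$, with the product of $N$ and large balls in $E^u$ and $E^s$ as isolating neighborhood. At $s=0$ we have the product of $f$ with the inclusion $E^u\to E^u\oplus E^s$. The class of this inclusion is the identity of $S^{E^u}$. By Proposition~\ref{prop conley}(ii) and (iii), the class for $(V',W')$ is the $E^u$-suspension of \eqref{eq class}.

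\emph{The metric, the connection $A_0$ and the trivialization.} Any two choices are joined by a path, which we may subdivide into short pieces. The slices along the path form continuous families, since Lemma~\ref{lem slice} identifies each with the quotient by exact forms, and likewise on $Y$. On a short piece, the remark above lets us use a single $R$, a single $V$, and a single spectral interval whose endpoints are never eigenvalues. Then $W$ and $U$ vary continuously, as $U$ is cut out by $\hat Dx\in V$ and the vanishing of the part of $r(x)$ below the interval. Proposition~\ref{prop conley}(ii) shows that the classes \eqref{eq class} correspond under continuation. Finally, the rank of $U$ is constant, so by \eqref{eq index} the formal desuspension $W^-\oplus n\C$ is constant as well.
\end{proof}

\begin{rem}
The class just constructed is the one in \cite{Man,Kh}. There, $f$ is restricted to a large disk bundle in $U$, and the complement of a small ball in $V$ is collapsed. The $W$-component is mapped into an index pair $(P,L)$ chosen to contain the relevant image, inside a larger isolating ball. For the pairs constructed in \cite[Appendix]{Man}, every forward orbit from $L$ leaves this ball. Hence a point of $P$ stays in the ball for all positive time if and only if it stays in $P\setminus L$. Proposition~\ref{prop apriori} shows that the points of the disk bundle with zero $V$-component and this property are those of $Z$. So the resulting map is a model in the sense of Definition~\ref{def model}, with $T=0$, and it represents \eqref{eq class}.
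\end{rem}

\appendix
\section{Trapped sets and the Conley index}\label{app}

Let $\varphi$ be a flow on a locally compact metric space $E$. All spaces carry $S^1$-actions, and all subsets, maps and flows are invariant or equivariant. A compact set $N$ is an \emph{isolating neighborhood} of $S$ if $S$ is the maximal invariant subset of $N$ and $S\subset\Int N$. Put
\[
A(N)=\{w\mid\varphi_tw\in N\text{ for all }t\ge0\}.
\]
The compact sets $\varphi_tA(N)$ decrease to $S$. Therefore
\begin{equation}\label{eq shrink}
\varphi_tA(N)\text{ lies in any given neighborhood of }S\text{ for large }t.
\end{equation}

An \emph{index pair} for $S$ is a pair of compact sets $L\subset P$ such that $\overline{P\setminus L}$ is an isolating neighborhood of $S$, the set $L$ is disjoint from $S$ and positively invariant in $P$, and every forward orbit leaving $P$ meets $L$ first. We use the following basic facts \cite[\S\S4, 6]{Sal}; see also \cite{RS}, and \cite{Fl} for group actions.

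\begin{enumerate}[(C1)]
\item Index pairs exist. On $P/L$ there is a continuous semiflow $\bar\varphi_t$, which sends $w$ to $\varphi_tw$ if $\varphi_{[0,t]}w\subset P\setminus L$ and to the base point otherwise.
\item For two index pairs and large $T$, the condition $\varphi_{[-T,T]}w\subset P\setminus L$ implies $w\in P'\setminus L'$, and vice versa. The \emph{flow map} $P/L\to P'/L'$ sends $w$ to $\varphi_{3T}w$ if $\varphi_{[0,2T]}w\subset P\setminus L$ and $\varphi_{[T,3T]}w\subset P'\setminus L'$, and to the base point otherwise. It is a homotopy equivalence. The Conley index $\cI(S)$ is the system of the spaces $P/L$ and these maps.
\item A family of flows $\varphi^s$ is a flow on $[0,1]\times E$. If $(P,L)$ is an index pair for an isolated invariant set $S$ of this flow, then its slices $(P_s,L_s)$ are index pairs for the slices $S_s$. The inclusions $P_s/L_s\to P/L$ are homotopy equivalences, and they define \emph{continuation}.
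\end{enumerate}

Fix an index pair and put $A=A(\overline{P\setminus L})$. An orbit starting in $A\cap L$ would stay in $L$, contrary to \eqref{eq shrink}. So $A$ is a compact subset of $P\setminus L$, and it consists of the points of $P/L$ which $\bar\varphi$ never sends to the base point. The complement of $A$ in $P$ is the increasing union of the open sets $\{w\mid\varphi_{[0,t]}w\not\subset\overline{P\setminus L}\}$. Hence
\begin{equation}\label{eq kill}
\text{for large $t$, $\bar\varphi_t$ sends any given compact subset of $(P/L)\setminus A$ to the base point.}
\end{equation}

Now let $f:M\to E$ be a map from a locally compact metric space, with one-point compactification $M^+$, and let $Z\subset M$ be compact.

\begin{definition}\label{def trapped}
The set $Z$ is \emph{trapped} if, for some isolating neighborhood $N$ of $S$, it is an open subset of $f^{-1}(A(N))$ and $\varphi_tf(Z)\subset\Int N$ for all $t\ge0$.
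\end{definition}

\begin{definition}\label{def model}
A \emph{model} for $(f,Z)$ is a based map $F:M^+\to P/L$ such that $F^{-1}(A)=Z$ and, for some $T\ge0$, we have $F=\varphi_T\circ f$ on a neighborhood of $Z$.
\end{definition}

\begin{proposition}\label{prop conley}
Let $Z$ be trapped.
\begin{enumerate}[(i)]
\item Models exist, are unique up to homotopy, and are preserved by flow maps. So they define a class $[f,Z]:M^+\to\cI(S)$, which does not depend on $N$.
\item Given families $\varphi^s$ and $f_s$, suppose that $Z\subset[0,1]\times M$ is trapped for the map $(s,x)\mapsto(s,f_s(x))$. Then $[f_0,Z_0]$ and $[f_1,Z_1]$ correspond under continuation.
\item For a product of flows, $[f\times f',Z\times Z']=[f,Z]\wedge[f',Z']$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By \eqref{eq shrink}, choose $T$ so that $\varphi_tA(N)\subset\Int(P\setminus L)$ and $\varphi_tA\subset N$ for all $t\ge T$. Since $Z$ is trapped, it has a compact neighborhood $K$ with
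\[
K\cap f^{-1}(A(N))=Z,\qquad\varphi_{[0,2T]}f(K)\subset N,\qquad\varphi_Tf(K)\subset P\setminus L.
\]
Let $G=\varphi_T\circ f:K\to P/L$. Then $G(Z)\subset A$. Conversely, if $G(x)\in A$, then the orbit of $f(x)$ lies in $N$ both up to time $2T$ and afterwards, so $x\in Z$. By \eqref{eq kill}, for large $t$ the map $\bar\varphi_tG$ sends the frontier of $K$ to the base point. Its extension by the base point is a model.

If $F$ is a model with time $T$, then $\bar\varphi_tF$ is a model with time $T+t$, homotopic to $F$. So in comparing two models $F$ and $F'$, we may assume that they agree on an open neighborhood $O$ of $Z$. Both send the compact set $M^+\setminus O$ into the complement of $A$. By \eqref{eq kill}, $\bar\varphi_tF=\bar\varphi_tF'$ for large $t$.

Let $A'$ be the analogue of $A$ for a second index pair. By (C2), the preimage of $A'$ under a flow map is $A$. By continuity, the flow map avoids the base point near $A$, so it equals $\varphi_{3T}$ there. Hence it takes models to models.

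(ii) Let $F$ be a model for the whole family. Its restriction to $\{s\}\times M$ is a model for $x\mapsto(s,f_s(x))$. So is the composite of a model for $f_s$ with the inclusion $P_s/L_s\to P/L$. These two maps are homotopic by (i), and $F$ itself is a homotopy between its restrictions at $s=0$ and $s=1$.

(iii) The smash product of two models with the same $T$ is a model for the product, with respect to the index pair $(P\times P',\ P\times L'\cup L\times P')$.
\end{proof}

\end{document}
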